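\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}
\title{A short proof of the bound on the rank of a polytope for $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron, Fernandes, Leemans and Mixer showed that, for $n\geq 12$, the largest
rank of a string C-group isomorphic to $A_n$ is $\lfloor\frac{n-1}{2}\rfloor$.
We obtain the upper bound from a weighted count of orbits. For $n\geq 13$ the
argument needs neither the classification of finite simple groups nor a
computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho_0,\ldots,\rho_{r-1}$ be involutions such that $\rho_i$ commutes with
$\rho_j$ whenever $|i-j|>1$. The group $\Gamma$ they generate, taken with this
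sequence of generators, is a \emph{string group generated by involutions}, or
\emph{sggi}, of rank $r$. It is a \emph{string C-group} if it has the
\emph{intersection property}
\[
\langle\rho_i : i\in I\rangle\cap\langle\rho_i : i\in J\rangle
=\langle\rho_i : i\in I\cap J\rangle
\qquad\text{for all } I,J\subseteq\{0,\ldots,r-1\}.
\]
Reversing the sequence gives the \emph{dual} of $\Gamma$. We write
$\Gamma_k=\langle\rho_i:i\neq k\rangle$, and define $\Gamma_{<k}$,
$\Gamma_{>k}$ and $\Gamma_{\geq k}$ similarly. The \emph{rank} of a finite
group is the largest rank of a string C-group isomorphic to it, or $0$ if there
is none.

String C-groups correspond to abstract regular
polytopes~\cite[Section 2E]{ARP}. Those isomorphic to $A_n$ were enumerated by
computer for $n\leq 12$ by Fernandes, Leemans and Mixer (see~\cite{flm}, and
the table in~\cite[Section 4.2]{survey}). In~\cite{flm2} the same authors
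constructed examples of rank $\lfloor\frac{n-1}{2}\rfloor$ for every $n\geq12$
and conjectured that these are optimal. They later proved the conjecture with
Cameron, which gave the following result.

\begin{thm}[\cite{cflm}]\label{main}
The groups $A_3$, $A_4$, $A_6$, $A_7$ and $A_8$ have rank $0$. The groups
$A_5$, $A_9$, $A_{10}$ and $A_{11}$ have ranks $3$, $4$, $5$ and $6$
respectively. For $n\geq12$, the group $A_n$ has rank
$\lfloor\frac{n-1}{2}\rfloor$.
\end{thm}

The proof in~\cite{cflm} occupies some forty pages. It uses Mar\'oti's bound
for primitive groups~\cite{Maroti}, and hence the classification of finite
simple groups. It also uses the results of~\cite{transitive}, a theory of
fracture graphs, induction on $n$ and several computer searches.

We give a shorter proof. As in~\cite{cflm}, we quote the lower bound
from~\cite[Theorem 1.1]{flm2}, and the small degrees rest on computation: the
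enumeration mentioned above gives the values in Theorem~\ref{main} for
$n\leq12$. What remains is the following statement.

\begin{thm}\label{upper}
If $n\geq13$ and $\Gamma\cong A_n$ is a string C-group of rank $r$, then
$n\geq 2r+1$.
\end{thm}

The only result that we quote in proving Theorem~\ref{upper} is classical.

\begin{thm}[Jordan]\label{jordan}
A primitive group of degree $n\geq9$ contains $A_n$ if it has a non-identity
element moving at most five points.
\end{thm}

Some power of such an element is a cycle of prime length or a double
transposition. For these cases see~\cite[Theorem 3.3E and Example 3.3.1]{DM},
or~\cite[Proposition 6.1]{Jones}.

The idea of the proof is to give each orbit $O$ of $\Gamma_{<k}$ the weight
$\min(|O|,2)$. The total weight is $n$ for $k=1$ and $2$ for $k=r$. If every
step lowered it by at least $2$, we would have $n\geq 2r$. Our task is to
control the exceptional steps and to gain one more point.
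Section~\ref{s:count} sets up this count. Section~\ref{s:isthmus} treats the
case where one edge of the permutation representation graph, an
\emph{isthmus}, separates the smaller labels from the larger ones. There we
count outwards from that edge. Section~\ref{s:none} treats the other case, by
comparing the count for $\Gamma$ with the count for its dual.

Several ingredients come from earlier work. Permutation representation graphs
of polytopes are due to Pellicer~\cite{Pellicer}. An isthmus is a weak form of
the \emph{perfect split} of~\cite{cfl}, which is implicit
in~\cite[Section 5]{cflm}. That section also contains the idea behind
Proposition~\ref{inter}(b), namely that the intersection property can force an
alternating group into a dihedral one. Proposition~\ref{alt} uses Bochert's
commutator trick, and is close to~\cite[Proposition 5.1]{cfl} and to a result
on glued graphs in~\cite{CM}. Estimates for imprimitive groups like the one in
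Proposition~\ref{giant} appear in~\cite{transitive,cflm}. We prove everything
we need of this kind. Outside Proposition~\ref{inter}(b) we use only that the
generators are independent. This weaker condition alone allows ranks near
$3n/5$, by work of Anzanello, Fernandes and Spiga~\cite{AFS}.

\section{Counting orbits}\label{s:count}

In this section $\Gamma$ is any sggi given as a transitive permutation group on
a finite set $\Omega$. Its \emph{permutation representation graph} has an
$i$-edge for each $2$-cycle of $\rho_i$. An edge \emph{leaves} a set if exactly
one of its ends is in the set. Put $L_k=\Gamma_{<k}$ and $R_k=\Gamma_{>k}$, and
let $S_k$ be the set of points moved by $L_k$. We use two facts without further
comment.
\begin{itemize}
\item The groups $L_k$ and $R_k$ commute. So each element of $R_k$ maps every
$L_k$-orbit to one of the same \emph{type}, that is, to an isomorphic labelled
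graph. If it fixes a point, then it fixes the $L_k$-orbit of that point
pointwise. The same holds with $L_k$ and $R_k$ interchanged.
\item Every nonempty proper $\Gamma_k$-invariant subset of $\Omega$ is left by
a $k$-edge.
\end{itemize}

For $k\geq 1$, the \emph{weight} $w_k(Y)$ of an $L_k$-invariant set $Y$ is the
sum of $\min(|O|,2)$ over the $L_k$-orbits $O\subseteq Y$. If $Y$ is
$L_{k+1}$-invariant, put $e_k(Y)=w_k(Y)-w_{k+1}(Y)$. Since $w_1(Y)=|Y|$, every
$L_j$-invariant set satisfies
\begin{equation}\label{sum}
|Y|=e_1(Y)+\cdots+e_{j-1}(Y)+w_j(Y).
\end{equation}

Let $1\leq k\leq r-1$ and write $e_k=e_k(\Omega)$. A \emph{$k$-exit} is a
$k$-edge leaving $S_k$, and $c_k$ is the number of $k$-exits. Let $m_k$ be the
number of \emph{mergers} at step $k$, that is, the number of $L_k$-orbits in
$S_k$ minus the number of $L_{k+1}$-orbits meeting $S_k$. An $L_{k+1}$-orbit
containing $u\geq1$ nontrivial $L_k$-orbits and $c$ exits contributes
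$c+2(u-1)$ to $e_k$. The other $L_{k+1}$-orbits have at most two points and
contribute nothing. Hence
\[
e_k=c_k+2m_k,
\]
and the same formula holds inside any $L_{k+1}$-invariant set. We call $k$ a
\emph{neck} if $e_k=1$, that is, if $c_k=1$ and $m_k=0$.

\begin{prop}\label{basic}
Let $1\leq k\leq r-1$, and let $u$ be the number of $\Gamma_k$-orbits in $S_k$.
\begin{enumerate}
\item If $S_k\neq\Omega$, then $c_k\geq1$ and $c_k+m_k\geq u$. If $S_k=\Omega$,
then $m_k\geq u-1$.
\item If $k$ is a neck, then $u=1$. If $u\geq3$, then $e_k\geq3$, and
$e_k\geq4$ unless $m_k=0$.
\item The group $R_{k+1}$ permutes the $k$-exits. If $e_k(Y)=1$, then the
stabiliser of $Y$ in $R_{k+1}$ fixes both ends of the unique $k$-exit in $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
The $k$-edges inside $S_k$ join its $\Gamma_k$-orbits into at least $u-m_k$
classes. A class other than $\Omega$ is left by a $k$-edge, which must be an
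exit. This proves (a), and (b) follows. Part (c) holds because $R_{k+1}$
commutes with $\rho_k$ and preserves $S_k$.
\end{proof}

The orbits of two consecutive generators are alternating paths and cycles. The
two generators commute on five types of orbit, which we call \emph{abelian}: a
point, a single edge with either label, a double edge, and a square. A
nonabelian orbit has at least three points, and it is a path if it has at most
five.

\section{$\Gamma$ has an isthmus}\label{s:isthmus}

A label $i$ with $0<i<r-1$ is an \emph{isthmus} of a transitive sggi $\Gamma$
if there is a partition $\Omega=A\cup B$ such that $\Gamma_{>i}$ fixes $A$
pointwise, $\Gamma_{<i}$ fixes $B$ pointwise, and exactly one $i$-edge
$\{a,b\}$ has $a\in A$ and $b\in B$. A generator commuting with $\rho_i$, other
than $\rho_i$ itself, fixes one of $a,b$ and hence both. By transitivity,
$\rho_{i-1}$ moves $a$ and $\rho_{i+1}$ moves $b$.

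The \emph{right side} of the isthmus is the sggi induced by
$\rho_i,\rho_{i+1},\ldots,\rho_{r-1}$ on $\{a\}\cup B$. The \emph{left side} is
the sggi induced by $\rho_i,\rho_{i-1},\ldots,\rho_0$ on $\{b\}\cup A$. Both
are transitive.

\begin{prop}\label{alt}
Let $i$ be an isthmus of a transitive sggi $\Gamma$, let $i+2\leq j\leq r$, and
let $O=a\Gamma_{<j}$. Then either $\Gamma_{<j}$ contains $\Alt(O)$, or $O$ has
a partition into two parts that are interchanged by $\rho_i$ and preserved by
the other generators of $\Gamma_{<j}$.
\end{prop}

\begin{proof}
The supports of $\rho_{i-1}$ and $\rho_i\rho_{i+1}\rho_i$ meet only in $a$. So
their commutator is a $3$-cycle moving $a$, $a\rho_{i-1}$ and a point of $B$.
Join two points if some $3$-cycle of $\Gamma_{<j}$ moves both, and let $C$ be
the connected component of $a$. Then $C$ is a block for $\Gamma_{<j}$, and
$\Alt(C)\leq\Gamma_{<j}$. Each of $C$ and $C\rho_i$ meets both $A$ and $B$, so
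it contains a fixed point of every generator other than $\rho_i$. These
generators therefore preserve $C$ and $C\rho_i$, and $O=C\cup C\rho_i$. The two
alternatives are $C=C\rho_i$ and $C\neq C\rho_i$.
\end{proof}

\subsection{Rooted groups}

A transitive sggi $\Phi=\langle\alpha_0,\ldots,\alpha_{q-1}\rangle$ on a set
$\Delta$ is \emph{rooted} at $v$ if $q\geq2$ and
$\alpha_1,\ldots,\alpha_{q-1}$ are even and fix $v$. This implies
$|\Delta|\geq5$. If $\Gamma$ consists of even permutations, then the two sides
of an isthmus are rooted, at $a$ and at $b$. For the rest of this section, the
notation $L_k$, $R_k$, $S_k$, $w_k$, $e_k$, $c_k$, $m_k$ refers to $\Phi$. Put
\[
\sigma(\Phi)=|\Delta|-2q=\sum_{k=1}^{q-1}(e_k-2).
\]

The set $O_k=vL_k$ is fixed pointwise by $R_k$, so it is a $\Phi_k$-orbit, and
it differs from $\Delta$ when $k\leq q-2$. Hence
$O_0\subsetneq O_1\subsetneq\cdots\subsetneq O_{q-1}$, and $e_k\geq1$ for
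$1\leq k\leq q-2$. If $k$ is a neck, then $S_k=O_k$ by
Proposition~\ref{basic}(b). In particular, $1$ is a neck if and only if
$\alpha_0$ is a transposition. We call $\Phi$
\begin{itemize}
\item \emph{proper} if $O_{q-1}\neq\Delta$, or equivalently $e_{q-1}\geq1$;
\item \emph{halved} if $\Delta$ has a partition into two parts that are
interchanged by $\alpha_0$ and preserved by the other generators;
\item \emph{triangular} if $O_2$ has exactly three points and no other
$L_2$-orbit does.
\end{itemize}

\begin{prop}\label{rooted}
Let $\Phi$ be rooted.
\begin{enumerate}
\item If $\Phi$ has least neck $k\geq2$, then $|O_k|\geq2k+1$. If $\Phi$ is
also triangular, then $|O_k|\geq2k+4$.
\item If $\Phi$ is proper and has no neck $k\leq q-2$, then
$\sigma(\Phi)\geq0$. If $\Phi$ is also triangular, then $\sigma(\Phi)\geq2$.
\item If $\Phi$ is halved, then $e_1\geq4$. If $\Phi$ is also proper, then
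$\sigma(\Phi)\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin by describing the $L_2$-orbits when $\Phi$ is triangular and $1$ is
not a neck. The set $S_1\setminus O_1$ is nonempty and $\Phi_1$-invariant, so a
$1$-edge leaves it. As $|O_2|=3$, this edge misses $O_2$, and so it ends at a
fixed point of $\alpha_0$. It is thus the first edge of an $L_2$-orbit
$U\neq O_2$ which is a path with at least three, hence at least four, points.
If $|U|\leq5$, then $O_2\cup U$ has three $1$-edges, so $\alpha_1$ moves a
point of a third orbit. Let $u$ be the number of nontrivial $L_2$-orbits. Since
$e_1\geq|U|-1$, one of the following holds:
\begin{itemize}
\item[(i)] $e_1\geq4$ and $e_1+u\geq7$;
\item[(ii)] $e_1=3$, and $L_2$ has orbits of sizes $2$, $3$ and $4$, so that
$S_2$ contains at least three $\Phi_2$-orbits.
\end{itemize}

(a) By~\eqref{sum}, $|O_k|-2k=\sum_{j=1}^{k-1}(e_j-2)$. For $1\leq j<k$ we have
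$c_j\geq1$ and $j$ is not a neck. So $c_j+m_j\geq2$, that is, $e_j-2\geq m_j$.
There are at least two $0$-edges and $S_k$ is a single $L_k$-orbit, so some
$m_j$ is positive. This gives the first bound. In the triangular case
$m_2+\cdots+m_{k-1}\geq u-1$, so the sum is at least $e_1+u-3$. This is at
least $4$ in case (i). In case (ii) it is at least $3$, and we gain one more
because $c_2+m_2\geq3$ by Proposition~\ref{basic}(a).

(b) Suppose that $q-1$ is a neck. Then $|\Delta|=|O_{q-1}|+1$, so $q\geq3$, and
(a) gives both bounds. Otherwise every $e_k$ is at least $2$. In the triangular
case we have, in addition, either $e_1\geq4$, or $e_1=3$ and $e_2\geq3$.

(c) Here $S_1=\Delta$, so $e_k=2m_k$ for all $k$. There are at least two
$1$-edges. None of them is parallel to a $0$-edge, and exactly one meets $O_1$.
Hence $m_1\geq2$. If $\Phi$ is proper, the other $e_k$ are positive and even.
\end{proof}

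\begin{prop}\label{giant}
Let $\Phi$ be rooted and proper, with no neck $k\leq q-2$. If $q\geq4$ and
$\sigma(\Phi)\leq1$, then $\Phi$ contains $\Alt(\Delta)$.
\end{prop}

\begin{proof}
We check the three hypotheses of Theorem~\ref{jordan}.

\emph{The generator $\alpha_{q-1}$ moves four points.} Its support $M$ is
$L_{q-2}$-invariant and misses $O_{q-2}$. For $1\leq k\leq q-3$ we have
$e_k\geq2$ and $e_k(\Delta\setminus M)\geq e_k(O_{k+1})\geq1$, while
$e_k(M)\neq1$ by Proposition~\ref{basic}(c). Hence $e_k\geq2+\frac12e_k(M)$.
Let $w=w_{q-2}(\Delta)=2+e_{q-2}+e_{q-1}\geq5$. Then $w_{q-2}(M)\leq w-2$,
and~\eqref{sum} gives
\[
2q+1\geq|\Delta|\geq2(q-3)+\tfrac12(|M|-w+2)+w\geq2q+\tfrac12(|M|-5).
\]
So $|M|\leq7$. As $\alpha_{q-1}$ is even, $|M|=4$.

\emph{The degree is at least $9$.} Otherwise $q=4$ and $|\Delta|=8$, by
Proposition~\ref{rooted}(b). Then $\alpha_1$, which fixes $v$, is a
transposition on $\Delta\setminus M$, and hence also on $M$. So $M$ consists of
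two $3$-edges $P$ and $P'$, of which only $P$ is a $1$-edge. Since $\Phi$ is
proper, $P'$ is not contained in an $L_2$-orbit. Hence $\alpha_0$, which
permutes the $3$-edges, fixes $P'$ pointwise. Now $O_2$ is the only $L_2$-orbit
with more than two points. As $e_1\geq2$, it is a path with labels $0,1,0$. But
then no $1$-edge leaves $S_1$, although $S_1\neq\Delta$.

\emph{The group $\Phi$ is primitive.} Suppose that it has $t$ blocks of size
$s$, with $s,t\geq2$, and let $\beta$ be the block containing $v$. Then $|O_k|$
is the product of $|O_k\cap\beta|$ and the number of blocks meeting $O_k$. One
of these factors increases at each step of the chain
$O_0\subsetneq\cdots\subsetneq O_q$. Hence $q\leq s+t-2$, and so
$(s-2)(t-2)\leq\sigma(\Phi)\leq1$.

If $t=2$, then $\Phi$ is halved, contrary to Proposition~\ref{rooted}(c). For
the other cases, note that $\beta L_k$ is $\Phi_k$-invariant, so it gains at
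least one block at each step until it equals $\Delta$. If $s=2$, then $R_0$
fixes $\beta$ pointwise, so $\beta L_{q-2}$ misses $M$. Then
$|\Delta|\geq2(q-1)+4$, a contradiction. If $s=t=3$, then $L_2$ is transitive
on the blocks and preserves $M$. Then $3$ divides $|M|$, again a contradiction.
\end{proof}

\subsection{The two sides of an isthmus}

Now let $\Gamma=A_n$ be a string C-group in its natural action. Let $\Phi$ be a
side of an isthmus $i$. By duality, we may take it to be the right side in the
proofs below.

\begin{prop}\label{inter}
The following hold.
\begin{enumerate}
\item If $\Phi$ is not proper, then the opposite side is halved and $e_1\geq4$.
\item If $\Phi$ contains $\Alt(\Delta)$ and the opposite side is not halved,
then $\Phi$ is triangular.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Here $q\geq3$, and $\Gamma_{r-1}$ is a transitive proper subgroup of $A_n$.
So Proposition~\ref{alt}, with $j=r-1$, gives a partition of $\Omega$. It shows
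that both the left side and $\langle\alpha_0,\ldots,\alpha_{q-2}\rangle$ are
halved. Now apply Proposition~\ref{rooted}(c) to the latter.

(b) By Proposition~\ref{alt}, $\Gamma_{<i+2}$ contains $\Alt(O_2)$. The group
$\Gamma_{\geq i}$ induces a group of order at most $2$ outside $\Delta$, so its
derived subgroup is $\Alt(\Delta)$. By the intersection property, $\Alt(O_2)$
lies in the dihedral group $\langle\rho_i,\rho_{i+1}\rangle$. Hence $|O_2|=3$,
and some power of $\rho_i\rho_{i+1}$ is a $3$-cycle with support $O_2$. Its
exponent is prime to $3$, so it would also move the points of any other orbit
of size $3$.
\end{proof}

Put $\epsilon(\Phi)=1$ if $\alpha_0$ is even, and $\epsilon(\Phi)=0$ otherwise.

\begin{prop}\label{side}
Every side $\Phi$ has $\sigma(\Phi)\geq-1$. If the opposite side is not halved,
then $\sigma(\Phi)\geq\epsilon(\Phi)-1$, and moreover
$\sigma(\Phi)\geq\epsilon(\Phi)+1$ unless $q\leq4-\epsilon(\Phi)$.
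\end{prop}

\begin{proof}
We use induction on $q$. Suppose first that $\Phi$ has no neck $k\leq q-2$. If
$\Phi$ is not proper, then Proposition~\ref{inter}(a) shows that the opposite
side is halved and that $\sigma(\Phi)\geq(e_1-2)-2\geq0$. If $\Phi$ is proper,
then $\sigma(\Phi)\geq0$ by Proposition~\ref{rooted}(b). If in addition
$q\geq4$ and the opposite side is not halved, then $\sigma(\Phi)\geq2$. Indeed,
otherwise $\Phi$ would be triangular by Propositions~\ref{giant}
and~\ref{inter}(b), contrary to Proposition~\ref{rooted}(b).

Now let $k\leq q-2$ be the least neck. Since $S_k=O_k$, the label $i+k$ is an
isthmus of $\Gamma$, with parts $A\cup O_k$ and $\Delta\setminus O_k$. Its left
side is not halved, because $\rho_{i+k}$ fixes $a$. So, by induction, all the
conclusions hold for its right side $\Phi'$, which has rank $q-k$. Also
\[
\sigma(\Phi)=\sigma(\Phi')+|O_k|-2k-1.
\]
If $k=1$, then $\epsilon(\Phi)=0$, $\epsilon(\Phi')=1$ and
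$\sigma(\Phi)=\sigma(\Phi')-1$, so the conclusions pass from $\Phi'$ to $\Phi$.

If $k\geq2$, then $\sigma(\Phi)\geq\sigma(\Phi')\geq-1$ by
Proposition~\ref{rooted}(a). Moreover $k$ is an isthmus of $\Phi$ and
$\alpha_k$ fixes $v$, so $\Phi$ contains $\Alt(\Delta)$ by
Proposition~\ref{alt}. Thus, if the side opposite to $\Phi$ is not halved, then
$\Phi$ is triangular and $\sigma(\Phi)\geq\sigma(\Phi')+3\geq2$.
\end{proof}

\begin{coro}\label{withisthmus}
If $\Gamma$ has an isthmus and $r\geq7$, then $n\geq2r+1$.
\end{coro}

\begin{proof}
Let $\Phi$ and $\Psi$ be the two sides. They share two points and one label, so
$n-2r=\sigma(\Phi)+\sigma(\Psi)$. They are not both halved, since the two
partitions would combine into a block system for $A_n$. If $\Phi$, say, is
halved, then it is proper by Proposition~\ref{inter}(a). In that case
$\sigma(\Phi)\geq2$ and $\sigma(\Psi)\geq-1$, as required.

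Suppose that neither side is halved. Since $\rho_i$ is even and the sides share
one $i$-edge, $\epsilon(\Phi)+\epsilon(\Psi)=1$. The two ranks add up to
$r+1\geq8$, so they do not both satisfy $q\leq4-\epsilon$.
Proposition~\ref{side} now gives
$\sigma(\Phi)+\sigma(\Psi)\geq\epsilon(\Phi)+\epsilon(\Psi)=1$.
\end{proof}

\section{$\Gamma$ has no isthmus}\label{s:none}

Suppose that $\Gamma=A_n$, in its natural action on $\Omega$, is a
counterexample to Theorem~\ref{upper}. Then $13\leq n\leq2r$, so $r\geq7$, and
$\Gamma$ has no isthmus by Corollary~\ref{withisthmus}. The dual of $\Gamma$ is
also a counterexample, so the dual of every statement below holds too. The
notation of Section~\ref{s:count} again refers to $\Gamma$.

Put $L=L_{r-3}$, $D=R_{r-3}=\langle\rho_{r-2},\rho_{r-1}\rangle$ and
$w=w_{r-3}$. By~\eqref{sum}, the inequality $n\leq2r$ says that
\begin{equation}\label{budget}
E+w(\Omega)\leq8,\qquad\text{where }E=\sum_{k=1}^{r-4}(e_k-2).
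\end{equation}
Let $X$ be the union of the nonabelian orbits of
$L_2=\langle\rho_0,\rho_1\rangle$, and let $Z$ be the union of the nonabelian
orbits of $D$. Consecutive generators do not commute, because $A_n$ is simple.
So $X$ and $Z$ are nonempty. Let $F$ be the set of points fixed by $D$.

\subsection{The sets $X$ and $Z$}

\begin{prop}\label{disjoint}
The sets $X$ and $Z$ are disjoint.
\end{prop}

\begin{proof}
For $i\geq2$, let $X_i$ be the union of the orbits $yL_i$ such that $y\in X$
and
\begin{equation}\label{chain}
yL_0\subsetneq yL_1\subsetneq\cdots\subsetneq yL_i.
\end{equation}
This set is $\Gamma_i$-invariant, and $X_2=X$. Dually, define
$\Gamma_j$-invariant sets $Z_j$ for $j\leq r-3$, with $Z_{r-3}=Z$. Suppose that
$X\cap Z\neq\emptyset$, and choose $2\leq i\leq j\leq r-3$ with
$W=X_i\cap Z_j$ nonempty and $j-i$ minimal.

Assume that $i<j$. By minimality, $\rho_i$ preserves every $L_i$-orbit in $W$,
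and $\rho_j$ preserves every $R_j$-orbit in $W$. The other generators also
preserve $W$, so $W=\Omega$. The $L_i$-orbits are then blocks for $\Gamma$, so
$L_i$ is transitive, and so is $R_j$. Two commuting transitive groups are the
centralisers of one another. Hence $\rho_i\in L_i$, which is false. Therefore
$i=j$.

Let $O$ be a $\Gamma_i$-orbit in $W$. Every $L_i$-orbit in $O$ meets every
$R_i$-orbit in $O$, and these intersections, which we call \emph{cells}, have a
common size $c$. Let an $L_i$-orbit consist of $s$ cells and an $R_i$-orbit of
$t$ cells, so that $n\geq stc$. Let $\lambda$ be the number of prime factors of
$c$, counted with multiplicity.

Take $y\in O\cap X$ satisfying~\eqref{chain}, and let $C$ be its cell. The
cells in $yL_i$ are blocks for $L_i$. So, for $k\leq i$, the number $|yL_k|$ is
the product of $|yL_k\cap C|$ and the number of cells meeting $yL_k$. The
stabiliser of $C$ in $L_i$ induces a regular group on $C$, so the numbers
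$|yL_k\cap C|$ are the orders of a chain of its subgroups. Hence
$i\leq s-1+\lambda$. Dually $r-1-i\leq t-1+\lambda$, and so
\[
r\leq i+t+\lambda\leq s+t+2\lambda-1.
\]

If $c=1$, then $s,t\geq3$ and $n\geq3(s+t-3)\geq3(r-2)>2r$. If $c,s,t\geq2$,
then
\[
n\geq4\lambda(s+t-2)\geq4(s+t+2\lambda-4)\geq4(r-3)>2r.
\]
So, up to duality, $s=1$. Then $L_i$ induces a regular group on $C$, in which
$L_2$ induces a nonabelian dihedral group. By~\eqref{chain}, $c$ is even and
$c\geq6\cdot2^{i-2}$.

Suppose that $t\geq2$. If $c=6$, then $r\leq t+4$ and $n\geq6(r-4)>2r$. If
$c\geq8$, then $i+\lambda<2\log_2c\leq c-2$, so $2r<2(t+c-2)\leq tc\leq n$.

Thus $s=t=1$, and by duality we may assume that $r\leq2i+1$. Then $i\geq 3$ and
$6\cdot2^{i-2}\leq c\leq n\leq4i+2$, which forces $i=3$ and
$12\leq c\leq n\leq14$. The even involution $\rho_0$ fixes no point of $O$, so
$O$ is its support and $|O|=12$. Then $O$ is also invariant under $\rho_3$,
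contrary to $n\geq13$.
\end{proof}

Since $Z$ is $L$-invariant, it misses $XL$. For $2\leq k\leq r-4$ the set
$XL_k$ is $\Gamma_k$-invariant, so a $k$-edge leaves it. Together with
$e_1(X)\geq1$, this gives
\begin{equation}\label{outside}
w(\Omega\setminus Z)\geq2\qquad\text{and}\qquad
e_k(\Omega\setminus Z)\geq1\quad\text{for }1\leq k\leq r-4.
\end{equation}

\subsection{Necks}

\begin{prop}\label{pendant}
If $1$ is a neck, then some $1$-edge has both ends outside $S_1$.
\end{prop}

\begin{proof}
Suppose not, and let $\{a,b\}$ be the $1$-exit, with $a\in S_1$. Then $\rho_1$
is the product of $(a\,b)$ and an odd number of $2$-cycles of $\rho_0$. We show
that $\Gamma_0=A_n$, which contradicts the independence of the generators.

Let $H=\langle\rho_1^{\,x}:x\in R_1\rangle\leq\Gamma_0$. By
Proposition~\ref{basic}(b), $R_1$ is transitive on the $0$-edges. So the
$H$-orbits are the components of the graph formed by the $0$-edges and the
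pairs $\{ax,bx\}$ with $x\in R_1$. They are permuted by $R_1$ and preserved by
$\rho_0$ and $\rho_1$. Hence they are blocks for $\Gamma$, and $H$ is
transitive. In this graph, therefore, two distinct $0$-edges are joined to a
common point outside $S_1$. So some $x\in R_1$ fixes $b$ and moves the $0$-edge
$P$ containing $a$. The commutator of $\rho_1$ and $\rho_1^{\,x}$ is then
nontrivial, and it fixes every point outside the five-point set
$\{b\}\cup P\cup Px$.

By Theorem~\ref{jordan}, it remains to show that $\Gamma_0$ is primitive. Let
$\beta\neq\{b\}$ be a block containing $b$. If $a\notin\beta$, then $\rho_1$
fixes no point of $\beta$, so
$\beta\rho_1=\{a\}\cup(\beta\setminus\{b\})\rho_0$. The element $x$ stabilises
$(\beta\setminus\{b\})\rho_0$, hence stabilises $\beta\rho_1$, and so fixes
$a$. This is false, so $a\in\beta$. Now $\rho_1$ stabilises every block that
meets $\Omega\setminus S_1$, and so do its conjugates under $R_1$. As $H$ is
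transitive, $\beta=\Omega$.
\end{proof}

\begin{prop}\label{neck}
There is at most one neck $k\leq r-4$. If there is one, then $F\neq\emptyset$
and $E+w(F)\geq3$.
\end{prop}

\begin{proof}
Let $k$ be the largest such neck. Put $A=S_k$, and let $\{a,b\}$ be the
$k$-exit, with $a\in A$. By Proposition~\ref{basic}, $A$ is a $\Gamma_k$-orbit
and $R_{k+1}$ fixes $a$ and $b$. In particular $a\in F$ and $w(F)\geq2$. The
group $R_k$ fixes no point of $A$, for otherwise it would fix $A$ pointwise and
$k$ would be an isthmus. For $1\leq j<k$ it permutes the $j$-exits, so
$c_j\geq2$. This proves uniqueness.

We may assume that $E\leq0$. By~\eqref{outside}, the terms $e_j-2$ of $E$ with
$j\neq k$ are nonnegative, and their sum is at most $1$. So $m_j=0$ for $j<k$,
and distinct $0$-edges lie in distinct $L_k$-orbits. Thus $A$ consists of
$t\geq2$ orbits of $L_k$, permuted transitively by $R_k$. The orbit $A_0=aL_k$
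is fixed pointwise by $R_{k+1}$, so $\rho_{k+1}$ maps it to another of these
orbits. Hence $m_{k+1}\geq1$.

We claim that $N=S_{k+1}\setminus(A\cup\{b\})$ is nonempty. For $k=1$ this is
Proposition~\ref{pendant}. For $k\geq2$, each $e_j$ with $j<k$ is a positive
multiple of $t$, which leaves two cases.
\begin{itemize}
\item $t=2$ and $e_{k-1}=2$. Then $e_{k-1}(A\setminus A_0)=1$. By
Proposition~\ref{basic}(c), $R_{k+1}$ fixes a point of $A\setminus A_0$, so it
fixes $A\cup\{b\}$ pointwise. If $N$ were empty, $k+1$ would be an isthmus, as
only the edge at $b$ can leave $A\cup\{b\}$.
\item $t=3$, $k=2$ and $e_1=3$. Then $|A|=9$. If $N$ were empty, we would have
$|S_3|=10<n$, so $c_3\geq1$ and $e_3\geq3$. As $3\leq r-4$, this gives
$E\geq1$.
\end{itemize}
This proves the claim. The three sets $A_0\cup\{b\}$, $A\setminus A_0$ and $N$
are $\Gamma_{k+1}$-invariant, so $e_{k+1}\geq4$ by Proposition~\ref{basic}(b).
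Therefore $e_{k+1}-2$ is not a term of $E$, and $k=r-4\geq3$. We are then in
the first case above, so $F$ contains the two nontrivial $L$-orbits
$A_0\cup\{b\}$ and $A\setminus A_0$. Hence $E+w(F)\geq-1+4$.
\end{proof}

\subsection{The case $|X|\leq5$}

\begin{prop}\label{small}
The following hold.
\begin{enumerate}
\item If $|X|=3$, then $L_2$ has at least two types of nontrivial abelian
orbit.
\item If $|X|=4$, then $L_2$ has at least two types of abelian orbit, and
$e_2\geq3$.
\item If $|X|=5$, then $L_2$ has a nontrivial abelian orbit.
\end{enumerate}
\end{prop}

\begin{proof}
In each case $X$ is a single path.

(a) Both $\rho_0$ and $\rho_1$ are odd on $\Omega\setminus X$. So if only one
nontrivial type occurs there, it is the double edge. This contradicts
Proposition~\ref{pendant}.

(b) We have $S_1\not\subseteq X$, for otherwise either $\rho_0$ would be a
transposition, or $S_1=X$ would be $\Gamma$-invariant. The set $S_1\setminus X$
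is $\Gamma_2$-invariant, and a $2$-edge leaving it ends in $S_1\cap X$. So
$m_2\geq1$.

Suppose that only one abelian type occurs. As $\rho_0\rho_1$ is odd on $X$ and
$S_1\not\subseteq X$, this type is the single $0$-edge. As $\rho_1$ is even,
$X$ has labels $1,0,1$. Its ends $y$ and $y'$ are then the only fixed points of
$\rho_0$, and $\rho_0(y\,y')$ commutes with every generator. This is impossible
for $A_n$, so at least two abelian types occur.

If $S_2\neq\Omega$, then $c_2\geq1$. Otherwise $S_2$ contains at least three
$\Gamma_2$-orbits. In both cases $e_2\geq3$.

(c) Otherwise $S_2=X$. This path has no nontrivial automorphism, so $R_2$ fixes
it pointwise. Also $\rho_2$ preserves $S_1$, which contains four of its five
points. Thus $2$ is an isthmus, a contradiction.
\end{proof}

\subsection{Comparing the two ends}

Let $\phi(Z)$ be the sum of $|O|-2$ over the $D$-orbits $O\subseteq Z$. Define
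$\phi(X)$ dually, so that $\phi(X)=e_1(X)$.

\begin{prop}\label{thick}
Either $\phi(X)\leq3$ or $\phi(Z)\leq3$.
\end{prop}

\begin{proof}
Suppose that both are at least $4$, so that $|Z|\geq6$. Let $\nu\in\{0,1\}$ be
the number of necks $k\leq r-4$, and let $J$ be the set of $k$ with
$1\leq k\leq r-4$ and $e_k(Z)>0$. We have $e_1\geq4+e_1(Z)$, and
$e_k\geq1+e_k(Z)$ for $2\leq k\leq r-4$ by~\eqref{outside}. Hence
\[
E\geq2-\nu+\sum_{k\in J}\bigl(e_k(Z)-1\bigr)=2-\nu+|Z|-w(Z)-|J|.
\]
By~\eqref{budget},
\begin{equation}\label{last}
|Z|-|J|\leq6+\nu-w(\Omega\setminus Z)\leq5.
\end{equation}
So $J\neq\emptyset$. Since $D$ fixes no point of $Z$,
Proposition~\ref{basic}(c) gives $e_k(Z)\geq2$ for $k\in J$. Thus
$2|J|\leq|Z|-w(Z)$, and so $|Z|+w(Z)\leq10$.

If $Z$ were not a single $D$-orbit, it would consist of two paths, with $|Z|=8$
and $w(Z)=2$. Then $L$ would be transitive on $Z$, but it cannot map an end of
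a path to an inner point. So $D$ is transitive on $Z$, and $L$ induces a
semiregular group on it. This group has order greater than $2$, as
$J\neq\emptyset$. Hence $Z$ is not a path, but a cycle of length $6$ or $8$.

The groups induced on $Z$ by the $L_{k+1}$ with $k\in J$ have distinct orders,
which are even, greater than $2$ and divide $|Z|$. So $|J|=1$ if $|Z|=6$, and
$|J|\leq2$ if $|Z|=8$. Now~\eqref{last} forces $|Z|=6$, $\nu=1$ and
$w(\Omega\setminus Z)=2$. But then $F\neq\emptyset$ by Proposition~\ref{neck},
while $\rho_{r-1}$ is odd on $Z$ and so moves points outside $Z$. This gives
$w(\Omega\setminus Z)\geq3$, a contradiction.
\end{proof}

\begin{prop}\label{thin}
If $\phi(Z)\leq3$, then $X$ consists of two $L_2$-orbits of size $3$, and
$|Z|\leq4$.
\end{prop}

\begin{proof}
The $D$-orbits in $Z$ are paths, and their list of sizes is one of $(3)$,
$(4)$, $(5)$, $(3,3)$, $(3,4)$ and $(3,3,3)$. The group $L$ acts on $Z$ by
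automorphisms of this labelled graph. In the first five cases its orbits on $Z$
have at most two points, so $w(Z)=|Z|$. In the last case it preserves three
sets of size $3$, so $w(Z)\geq6$.

The $D$-orbits of any one type form an $L$-invariant set, of weight at least
$2$ if the type is nontrivial and occurs. So the dual of
Proposition~\ref{small} gives $w(\Omega\setminus F)\geq6$. By~\eqref{budget}
and Proposition~\ref{neck}, there is no neck $k\leq r-4$. Hence $e_k\geq2$ for
$1\leq k\leq r-4$.

Suppose that $E>0$. Then $w(\Omega)\leq7$, so $w(Z)\leq5$ by~\eqref{outside},
and $|Z|\leq5$. The dual of Proposition~\ref{small} gives $w(\Omega)\geq7$, in
the form $3+2+2$, $4+2+1$ or $5+2$. So equality holds and $E=1$. Moreover
$|F|\leq1$, and each nontrivial abelian type that occurs has weight exactly
$2$. An $L$-orbit with more than two points is therefore the union of all the
$D$-orbits of one nontrivial type. One of the two generators of $D$ acts on it
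without fixed points, and so pairs off the $k$-exits in it, for each
$k\leq r-4$. Every such exit lies in an $L$-orbit with more than two points.
Hence these $c_k$ are all even, and so is $E$, a contradiction.

Thus $e_k=2$ for $1\leq k\leq r-4$. Since $e_1=2$, either $|X|=4$ or $X$
consists of two orbits of size $3$. Proposition~\ref{small}(b) excludes the
first possibility. If the two orbits merged at a step $k\leq r-4$, then this
merger and the $k$-edge leaving $XL_k$ would give $e_k\geq3$. So they lie in
different $L$-orbits, and $w(\Omega\setminus Z)\geq4$. By~\eqref{budget},
$w(Z)\leq4$, whence $|Z|\leq4$.
\end{proof}

By Proposition~\ref{thick} and duality, we may assume that $\phi(Z)\leq3$.
Proposition~\ref{thin} then gives $|Z|\leq4$ and $\phi(X)=2$. So its dual
applies as well, and gives $|Z|=6$. This contradiction proves
Theorem~\ref{upper}, and with it Theorem~\ref{main}.

\end{document}
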